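# Solvable lattice models for Whittaker functions on classical groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct solvable lattice models for Whittaker functions on split classical groups over a nonarchimedean local field. In types B, C and D we give a colored model with U-turns whose partition functions are all values of the Iwahori and parahoric Whittaker functions. Its R-matrix comes from $U_{\sqrt v}(\widehat{\mathfrak{gl}}(2r|1))$, and its U-turns satisfy the reflection equation. For general linear, symplectic and special orthogonal groups we give a second solvable model. It represents a basis of the Whittaker functions fixed by an arbitrary compact open subgroup, in any irreducible generic representation or principal series. This extends a theorem of Brubaker, Buciumas, Bump and Gustafsson on parahoric subgroups of $\mathrm{GL}_r$ and answers a question of theirs.

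## 1. Introduction

Let $F$ be a nonarchimedean local field. Tokuyama's formula [T] identifies the spherical Whittaker function on $\mathrm{GL}_r(F)$ with the partition function of a six-vertex model [BBF]. Brubaker, Buciumas, Bump and Gustafsson [BBBG] refined this by coloring the paths of the model, following Borodin and Wheeler [BW]. Their main theorem represents every value of a basis of parahoric Whittaker functions, in an unramified principal series of $\mathrm{GL}_r(F)$, by a solvable lattice model.

That theorem has two restrictions. First, the group is $\mathrm{GL}_r$, although the recursion behind it holds for every split group. Second, the subgroup is parahoric, and its authors ask whether arbitrary compact open subgroups, and then other representations, can be treated. We remove both restrictions for the classical groups.

A *lattice model* here is a grid whose edges carry spins from finite sets, with a Boltzmann weight for each configuration at a vertex. The group element may enter only through the number of columns and the boundary spins. The model is *solvable* if adjacent rows are exchanged by a generically invertible R-matrix that satisfies the Yang-Baxter equation with each column. For U-turns we also require the reflection equation.

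**Theorem A.** *Let $G$ be a split reductive group of type $B_r$, $C_r$ or $D_r$, and $K_{\mathbf J}$ a standard parahoric subgroup. Every value of every standard $K_{\mathbf J}$-fixed Whittaker function of an unramified principal series is, up to an explicit elementary factor, a partition function of a solvable colored model with U-turns.*

The weights are explicit, and the precise statements are Theorems 5.4 and 6.3.

**Theorem B.** *Let $G$ be one of the split groups $\mathrm{GL}_r$, $\mathrm{Sp}_{2r}$, $\mathrm{SO}_{2r+1}$, $\mathrm{SO}_{2r}$. Let $\pi$ be an irreducible generic representation of $G(F)$, or any principal series representation, and let $L$ be any compact open subgroup. There is a solvable lattice model, with one row for each factor of the cuspidal support of $\pi$, and a basis of the $L$-fixed Whittaker functions of $\pi$, with the following property. Every value of a basis function is a partition function of the model times a value of the Whittaker character.*

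For principal series, ramified or not, the weights in Theorem B are finite sums of character values. For a supercuspidal factor, they use the matrices of finitely many Hecke operators on that factor as input. So the theorem reduces the general case to the supercuspidal one, and says nothing new about a supercuspidal representation by itself. We know no quantum group behind this second model, and neither theorem covers the exceptional groups.

U-turn models for symplectic characters go back to Hamel and King [HK] and Ivanov [I]; see also [BSc, MSW]. Wheeler and Zinn-Justin [WZ] gave a bosonic U-turn model for Hall-Littlewood polynomials of type BC. Two papers are especially close to Theorem A. Buciumas and Scrimshaw [BS] represented Demazure atoms of types B and C, which correspond to $v=0$ below, by colored models that are only "quasi-solvable". They named Iwahori Whittaker functions as a further goal. Zhong [Z] studied bosonic stochastic U-turn models whose partition functions satisfy recursions related to the Noumi representation. Signed colors and color-reversing U-turns are ideas found in these papers.

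The models of [BBBG] were extended to metaplectic covers of $\mathrm{GL}_r$ in [BBBG2]. Frechette, Friedberg and Gustafsson [FFG] extended the Iwahori recursion to unramified quasi-split groups. They announce lattice models for those groups in a separate paper with Westerlund, which we have not seen.

## 2. Outline of the paper

Section 3 recalls the recursion for Iwahori Whittaker functions. In Section 4 we pair each row of the model of [BBBG] with a row that is essentially its inverse, and join the two by a solution of the reflection equation. When $\lambda+\rho$ is integral, the grid must end in the middle of a column. Section 5 identifies the partition functions. Section 6 passes to parahoric subgroups by merging colors; in type D this requires an extra vertical line through the U-turns.

Sections 7 and 8 prove Theorem B and are independent of Sections 4–6. There the columns are Hecke operators, and transitivity of parabolic induction cuts each column into vertices. The R-matrices are intertwining operators, extending the dictionary of [BBBG, §10].

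## 3. Iwahori and parahoric Whittaker functions

We follow the conventions of [BBBG, §3]. Let $\mathfrak o$, $\mathfrak p$, $\varpi$ be the integers, the maximal ideal and a uniformizer of $F$, and put $v=|\mathfrak o/\mathfrak p|^{-1}$. Let $B=TN$ be the standard Borel subgroup of a split group $G$, with opposite $B_-=TN_-$. Let $K=G(\mathfrak o)$, and let $J\subset K$ be the preimage of $B_-(\mathfrak o/\mathfrak p)$. Roots and weights are those of the dual group $\hat G$, and $x_\alpha$ is the root subgroup of $G$ attached to $\alpha^\vee$. The character $\psi$ of $N_-$ restricts on every simple root subgroup to one fixed character of $F$ of conductor $\mathfrak o$.

For $w\in W$, let $\Phi_w$ be the $J$-fixed vector supported on $BwJ$, with $\Phi_w(w)=1$, in the unramified principal series with parameter $\mathbf z^{-1}$. With $\Omega$ the Jacquet integral over $N_-$, put
$$\phi_w(\mathbf z;g)=\delta^{1/2}(g)\,\Omega(\pi(g)\Phi_w),\qquad \psi_w^{\mathbf J}=\sum_{y\in W_{\mathbf J}}\phi_{wy}.$$
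The $\psi^{\mathbf J}_w$, for $w\in W/W_{\mathbf J}$, are the standard $K_{\mathbf J}$-fixed Whittaker functions. By equivariance they are determined by their values at the points $\varpi^{-\lambda}w_2$, with $\lambda$ a weight and $w_2\in W$.

Call $\lambda$ *$w_2$-almost dominant* if $\lambda+\rho$ is dominant and $w_2^{-1}\alpha<0$ for each simple root $\alpha$ orthogonal to $\lambda+\rho$. For a simple root $\alpha$, define the invertible operator
$$T_\alpha=-1+\frac{\mathbf z^\alpha-v}{1-\mathbf z^\alpha}\,(s_\alpha-1).$$

**Proposition 3.1** ([BBBG, Lemma 3.5, Proposition 3.6, Theorem 3.8]). *The functions $f_w=\mathbf z^\rho\phi_w(\mathbf z;\varpi^{-\lambda}w_2)$ vanish unless $\lambda$ is $w_2$-almost dominant. In that case they are determined by*
$$f_{w_2}=v^{\ell(w_2)}\mathbf z^{\lambda+\rho},\qquad f_{s_\alpha w}=T_\alpha f_w\quad\text{if }w^{-1}\alpha>0.$$

Through Section 6, $\hat G$ has type $B_r$, $C_r$ or $D_r$. The $W$-invariant part of $\lambda$ contributes only a monomial, so we ignore it. Then $\lambda+\rho$ lies in $\mathbb Z^r$ (the *integral case*) or in $(\mathbb Z+\frac12)^r$ (the *half-integral case*). Define parameters $t,\beta$ by
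$$\begin{array}{c|ccc}
\text{type of }\hat G&\text{last simple root}&t&\beta\\\hline
C_r&2e_r&v&0\\
B_r&e_r&v&v-1\\
D_r&e_{r-1}+e_r&1&0
\end{array}$$
The half-integral case occurs only in types B and D, where $\beta=t-1$.

Let $\widetilde W$ be the group of permutations of $\{1,\dots,2r\}$ that commute with $a\mapsto\bar a=2r+1-a$. It acts on weights, with $e_{\bar a}=-e_a$. It is generated by $s_1,\dots,s_{r-1}$ and the sign change $s_r$ of $e_r$. Put $\operatorname{neg}(w)=\#\{i\le r:w^{-1}(i)>r\}$. Write $T_i=T_{e_i-e_{i+1}}$ for $i<r$, and
$$T_r=-1+C(z_r)(s_r-1),\qquad C(z)=\frac{z^2-\beta z-t}{1-z^2}.$$
Since $C(z)+C(z^{-1})=-1-t$, we have $tT_r^{-1}=T_r+1-t$.

In types B and C, $W=\widetilde W$ and $T_r$ is the operator of the last simple root. In type D, $W$ is the subgroup where $\operatorname{neg}$ is even. Then $T_r=-s_r$, and the last simple reflection $s_r'=s_rs_{r-1}s_r$ has operator $T_rT_{r-1}T_r$.

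## 4. Yang-Baxter and reflection equations for colored models

Fix a palette of colors $\{1,\dots,n\}$. A horizontal edge carries a color or the spin $+$. A *monochrome column* has a color $c$, and its edges are empty ($0$) or carry $c$ ($1$). Let $\mathsf n$ be the operator counting occupied vertical edges. We write $[\,\cdot\,]$ for the indicator of a condition.

We view a vertex as an operator. It sends the pair (incoming horizontal spin; top spin) to a combination of pairs (outgoing horizontal spin; bottom spin), whose coefficients are the Boltzmann weights. Paths move right through $\Gamma$ vertices and left through $\Delta$ vertices. In a column of color $c$, with $d$ any other color, the vertices are
$$\begin{array}{c|c|c}
\text{input}&\Gamma(z)&\Delta(z)\\\hline
(+;0)&(+;0)&(+;0)\\
(+;1)&(c;0)-v(+;1)&z(c;0)-v(+;1)\\
(c;0)&z(c;0)+(1-v)z(+;1)&z(c;0)+(1-v)(+;1)\\
(c;1)&z(c;1)&z(c;1)\\
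(d;0)&(d;0)&(d;0)\\
(d;1)&v^{[d>c]}(d;1)&v^{[d<c]}(d;1)
\end{array}$$
The $\Gamma$ weights are the monochrome weights of [BBBG] with the order of the colors reversed. Inverting one $2\times2$ block gives
$$\Delta(z)=\Gamma(v/z)^{-1}\,v^{\mathsf n}.\tag{4.1}$$

For distinct horizontal spins, put $\theta(a,b)=v$ if $b=+$ or if $a<b$ are colors, and $\theta(a,b)=1$ otherwise. For a total order $\prec$ on the horizontal spins, define $H$ on pairs of spins by
$$H(a,b)=\theta(a,b)\,(b,a)+(1-v)[a\prec b]\,(a,b)\qquad(a\ne b),$$
together with $H(a,a)=(a,a)$ for colors and $H(+,+)=-v(+,+)$. Then $(H-1)(H+v)=0$. The R-matrix is
$$R(x)=(1-x)H+(1-v)x.$$
Write $H_c$ and $R_c$ when the order is
$$\prec_c:\qquad +\prec c+1\prec\dots\prec n\prec1\prec\dots\prec c,$$
with $\prec_0$ equal to $\prec_n$. The matrix $R_n$ is the twisted $U_{\sqrt v}(\widehat{\mathfrak{gl}}(n|1))$ R-matrix of [BBBG].

The next lemma is [BBBG, Proposition 6.4], which was verified there by computer. We include a direct proof. Subscripts on $\Gamma$ indicate the horizontal factor on which it acts.

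**Lemma 4.1.** *In a column of color $c$,*
$$R_{c-1}(z_1/z_2)\,\Gamma_2(z_2)\Gamma_1(z_1)=\Gamma_2(z_1)\Gamma_1(z_2)\,R_c(z_1/z_2).$$

*Proof.* Write $\Gamma(z)=\Gamma(1)D(z)$, where $D(z)$ multiplies the horizontal spin $c$ by $z$. Let $H_*$ and $R_*$ belong to the order obtained from $\prec_c$ by moving $c$ below $+$. Comparing entries gives
$$D_1(z_2)D_2(z_1)R_c(z_1/z_2)=R_*(z_1/z_2)D_1(z_1)D_2(z_2).$$
It remains to prove $H_{c-1}S=SH_*$ for $S=\Gamma_2(1)\Gamma_1(1)$. By the quadratic relation, the vectors on which this holds form an $H_*$-stable space.

The identity is clear if neither horizontal spin lies in $\{+,c\}$. On $(d,u)$ with $u\in\{+,c\}$ and $d\notin\{+,c\}$, it says that $\Gamma(1)$ conserves $\theta(d,u)v^{-[d>c]\mathsf n}$. This is true because that quantity agrees on $(c;0)$ and $(+;1)$. The case $(u,d)$ follows by stability. The identity is trivial on $(+,+;0)$ and $(c,c;1)$. On the six remaining vectors it is read off from
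$$\begin{aligned}
S(+,c;0)&=(+,c;0)+(1-v)(+,+;1),\\
S(c,+;0)&=(c,+;0)+(1-v)(+,c;0)-v(1-v)(+,+;1),\\
S(+,+;1)&=(c,+;0)-v(+,c;0)+v^2(+,+;1),\\
S(c,c;0)&=(c,c;0)+(1-v)(c,+;1)+(1-v)(+,c;1),\\
S(+,c;1)&=(c,c;0)+(1-v)(c,+;1)-v(+,c;1),\\
S(c,+;1)&=(c,c;0)-v(c,+;1).\qquad\square
\end{aligned}$$

We now describe the grid. Put $\bar a=n+1-a$. A *full column* consists of monochrome columns of colors $n,\dots,1$ from left to right. In the half-integral case there are full columns labeled $\mu_0,\mu_0-1,\dots,\frac12$. In the integral case there are full columns $\mu_0,\dots,1$, followed by a *half column* labeled $0$, which has only the colors $c>\bar c$.

A *double row* with parameter $z$ is a row of $\Gamma(z)$ vertices above a row of $\Delta(z)$ vertices, joined on the right by a U-turn. Assume for now that $n$ is even. From here on, $\prec$ is the order at the right end of the grid: $\prec_0$ in the half-integral case and $\prec_{n/2}$ in the integral case. The bar reverses this order on colors. Put
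$$k_+(z)=\frac{z^2-\beta z-t}{z(z^2-v)},\qquad p(z)=\frac{(v-t)z-\beta v}{z^2-v}.$$
The nonzero U-turn weights are
$$k(+\to+)=k_+,\qquad k(a\to\bar a)=\varepsilon\,t^{[a>\bar a]},\qquad k(a\to a)=p-\beta[\bar a\prec a].\tag{4.2}$$
Here $\varepsilon$ is a scalar or an operator with $\varepsilon^2=1$; it equals $1$ except for type D in Section 6. Clearing denominators gives
$$p-vk_+=-t/z,\qquad p-\beta-z^2k_+=-z.\tag{4.3}$$

The K-matrix is $\mathsf K=v^{1-\nu}k$, where $\nu$ is the number of paths entering the U-turn. Thus $\mathsf K$ equals $k$ on colors and $vk_+$ on $+$.

**Proposition 4.2.** *Let $x=z_1/z_2$ and $y=v/(z_1z_2)$, and let $R$ belong to the order $\prec$. Then*
$$R(x)\mathsf K_1(z_2)R(y)\mathsf K_1(z_1)=\mathsf K_1(z_1)R(y)\mathsf K_1(z_2)R(x).\tag{4.4}$$

*Proof.* Both sides preserve the number of $+$ spins, and the case $(+,+)$ is trivial. On colors, $\mathsf K(z)=E+p(z)$, where $E$ is constant and $E^2+\beta E=t$.

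*Two colors.* We claim that $HE_1HE_1=E_1HE_1H$. The operators have a diagonal term on $(a,b)$ with $a\neq b$ exactly when $a\prec b$, respectively $\bar a\prec a$. These are the descents for the action of the Weyl group of type $B_2$ on pairs. Each orbit is a path of four elements or an octagon. On an octagon, the products of off-diagonal entries along the two halves agree, because $\theta(a,b)=\theta(\bar b,\bar a)$. So after rescaling the basis, $H$ and $E_1$ are the generators of a Hecke algebra of type $B_2$ acting on its regular module or on a parabolically induced module. This proves the claim.

The rest of this case is the usual Baxterization [LM]. Write $p_i=p(z_i)$. Expanding and using the quadratic relations, the difference of the two sides of (4.4) is $(1-x)(1-y)(1-v)(HE_1-E_1H)$ times
$$p_2+v\,\frac{p_1+p_2-\beta}{z_1z_2-v}+z_1\,\frac{p_2-p_1}{z_2-z_1}.$$
Multiplied by $(z_1^2-v)(z_2^2-v)$, with $\gamma=v-t$, this is
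$$(\gamma z_2-\beta v)(z_1^2-v)+v\big(\gamma(z_1+z_2)-\beta(z_1z_2+v)\big)+z_1\big(\beta v(z_1+z_2)-\gamma(z_1z_2+v)\big)=0.$$

*One color.* Here $R$ acts only on the position of the color, by
$$R(x)=\begin{pmatrix}(1-v)x&1-x\\ v(1-x)&1-v\end{pmatrix}$$
in the basis $(a,+),(+,a)$. So we may replace $E$ by a commuting variable $\kappa$ with $\kappa^2+\beta\kappa=t$. Then
$$(z^2-v)(\kappa+p)=(\kappa z+v)(z-t/\kappa),\qquad z(z^2-v)k_+=(z+\kappa)(z-t/\kappa).$$
Hence $\mathsf K_1(z)$ is proportional to $\operatorname{diag}(\varphi(z),1)$, where $\varphi(z)=\frac{z(\kappa z+v)}{v(z+\kappa)}$. The diagonal entries of (4.4) agree automatically. With $\varphi_i=\varphi(z_i)$, the other two entries reduce to
$$(1-x)(1-y\varphi_1\varphi_2)=(1-y)(\varphi_1-x\varphi_2).$$
Both sides equal $(\kappa^2-v)(z_1-z_2)(z_1z_2-v)\big/\big(vz_2(z_1+\kappa)(z_2+\kappa)\big)$. $\square$

We now apply Sklyanin's construction [Sk]. Let $\mathbf\Gamma(z)$ be the product of the $\Gamma(z)$ over consecutive columns ending at the U-turn, and put
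$$\mathcal U(z)=\mathbf\Gamma(v/z)^{-1}\mathsf K(z)\mathbf\Gamma(z).$$
By (4.1), the double row on these columns is $v^{N-1}\mathcal U(z)$, where $N$ is the total number of paths entering it.

**Corollary 4.3.** *The operator $\mathcal U$ satisfies (4.4) with the R-matrix $R'$ belonging to the left end of these columns.*

*Proof.* Put $\mathbb G(a,b)=\mathbf\Gamma_2(b)\mathbf\Gamma_1(a)$. By Lemma 4.1, and because $\mathsf K_1$ commutes with $\mathbf\Gamma_2$,
$$R'(a/b)=\mathbb G(b,a)^{-1}R(a/b)\mathbb G(a,b),\qquad \mathcal U_1(a)=\mathbb G(v/a,b)^{-1}\mathsf K_1(a)\mathbb G(a,b).$$
So each side of the desired equation telescopes to the corresponding side of (4.4), multiplied by $\mathbb G(v/z_1,v/z_2)^{-1}$ on the left and $\mathbb G(z_1,z_2)$ on the right. $\square$

## 5. The Iwahori lattice model

Let $n=2r$ and $\varepsilon=1$. For $u\in\widetilde W$ write $a_i=u^{-1}(i)$. Call $(\mu,u)$ *admissible* if

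- $\mu_1\ge\dots\ge\mu_r\ge0$;
- $a_i>a_{i+1}$ whenever $\mu_i=\mu_{i+1}$;
- $a_r>r$ if $\mu_r=0$.

Given such a pair and $w\in\widetilde W$, stack $r$ double rows with parameters $z_1,\dots,z_r$ from top to bottom, choosing $\mu_0\ge\mu_1$. On the top boundary, path $i$ starts with color $a_i$ in column $\mu_i$. Admissibility says exactly that these positions exist and run from left to right. The bottom boundary is empty. On the left, the $i$-th $\Gamma$ row has spin $+$, and the $i$-th $\Delta$ row has the *exit color* $\overline{w^{-1}(i)}$.

Let $Z_w=Z_w(\mu,u)$ be the partition function divided by $(z_1\cdots z_r)^{\mu_0}$. In any state, each pair of colors $\{a,\bar a\}$ forms one path, which can change color only at a U-turn.

**Lemma 5.1.** *Take one double row with a single path, starting with color $a$ in a column labeled $h$. Let $Y(a\to b)$ be the partition function with exit color $b$, divided by $z^{\mu_0}$. For $c\le r$,*
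$$Y(c\to\bar c)=z^h,\quad Y(c\to c)=T_rz^h,\quad Y(\bar c\to c)=tz^h,\quad Y(\bar c\to\bar c)=tT_r^{-1}z^h.$$

*Proof.* Let $n_a$ be the number of monochrome columns of color $a$, and $j$ the number of these to the right of the starting point. In the integral case $n_a=\mu_0+[a>r]$ and $j=h-[a\le r]$. In the half-integral case $n_a=\mu_0+\frac12$ and $j=h-\frac12$.

To change color the path must use the U-turn. This gives $z^{j+n_{\bar a}}t^{[a>r]}=z^{\mu_0+h}t^{[a>r]}$.

To keep its color, it may descend at once, descend at one of the $j$ columns, or use the U-turn. The total weight is $z^{n_a}$ times
$$z^{-j}k_+\big(-v+(1-v)(z^2+\dots+z^{2j})\big)+z^jk(a\to a)=Cz^{-j-1}+z^j\Big(k(a\to a)-\frac{(1-v)z^2k_+}{1-z^2}\Big).$$
The last fraction equals both $C/z+vk_+$ and $zC+z^2k_+$. By (4.3), the expression is therefore
$$Cz^{-j-1}-(t+C)z^{j-1}\quad\text{if }a\prec\bar a,\qquad Cz^{-j-1}-(1+C)z^{j+1}\quad\text{if }\bar a\prec a.$$
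In the half-integral case we also have $t+C=z(1+C)$. Substituting $j$ and $n_a$, in both cases we find
$$Y(a\to a)=Cz^{-h}-(t^{[a>r]}+C)z^h.$$
This is $T_rz^h$ for $a\le r$, and $(T_r+1-t)z^h$ for $a>r$. $\square$

**Proposition 5.2.** *If $1\le i\le r$ and $w^{-1}(i)<w^{-1}(i+1)$, then $Z_{s_iw}=T_iZ_w$.*

*Proof.* Suppose first that $i<r$. Let $B_b(z)$ be the entry of $\mathcal U(z)$, taken over the whole grid, with incoming spin $+$ and exit color $b$. Apply Corollary 4.3 to $(+,+)$, and take the coefficient of $(a,b)$ for colors $a<b$. On both sides the second factor can become colored only through the entry $(b',+)\to(+,b')$ of $R(y)$, which is $v(1-y)$ for every color $b'$. Cancelling this factor gives
$$(x-v)B_a(z_1)B_b(z_2)=(1-v)B_a(z_2)B_b(z_1)+(1-x)B_b(z_2)B_a(z_1).$$
The right-hand operator in each product is the upper double row. The powers of $v$ relating $B$ to actual double rows are the same in all three terms. Taking $b=\overline{w^{-1}(i)}$, $a=\overline{w^{-1}(i+1)}$ and $x=z_i/z_{i+1}$, we get
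$$(x-v)\,s_iZ_w=(1-v)Z_w+(1-x)Z_{s_iw}.$$
This is the assertion.

For $i=r$, put $c=w^{-1}(r)\le r$. Exactly one path enters the last double row, and the rows above it involve neither $z_r$ nor the last exit color. So it suffices that $Y(a\to c)=T_rY(a\to\bar c)$ for $a\in\{c,\bar c\}$. This is Lemma 5.1. $\square$

**Lemma 5.3.** *Let $\ell_D(u)$ be the number of roots $e_i\pm e_j$, $i<j$, made negative by $u^{-1}$. Then $Z_u(\mu,u)=v^{\ell_D(u)}t^{\operatorname{neg}(u)}\mathbf z^\mu$.*

*Proof.* Path $1$ must leave the first double row with its color reversed, so it passes through the first U-turn. It then occupies the $\Gamma$ row to the right of its starting point, and the whole $\Delta$ row. The other paths start to its right, so they go straight down. The normalized weight of this double row is
$$z_1^{\mu_1}\,t^{[a_1>r]}\prod_{j>1}v^{[a_1>a_j]+[\bar a_1<a_j]}.$$
The two indicators in the product record whether $u^{-1}(e_1-e_j)$ and $u^{-1}(e_1+e_j)$ are negative. Repeat the argument in the remaining double rows. $\square$

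Let $\lambda$ be $w_2$-almost dominant. In types B and C the pair $(\mu,u)=(\lambda+\rho,w_2)$ is admissible. In type D, $s_r$ permutes the simple roots. So exactly one of $(\lambda+\rho,w_2)$ and $(s_r(\lambda+\rho),s_rw_2)$ is admissible, and we call it $(\mu,u)$. Put $\operatorname{sgn}=1$ if $u=w_2$, and $\operatorname{sgn}=-1$ otherwise.

**Theorem 5.4.** *For every $w_1\in W$,*
$$Z_{w_1}(\mu,u)=\operatorname{sgn}\cdot\,\mathbf z^\rho\phi_{w_1}(\mathbf z;\varpi^{-\lambda}w_2).$$

*Proof.* In types B and C, Proposition 5.2 and Lemma 5.3 are the conditions of Proposition 3.1.

In type D we have $Z_{s_rw}=T_rZ_w$ for all $w$, since $T_r^2=1$. Hence $Z_{s_r'w}=T_rT_{r-1}T_rZ_w$ whenever $w^{-1}(e_{r-1}+e_r)>0$, which is the remaining recursion. If $u=w_2$, Lemma 5.3 is the initial condition. Otherwise $Z_{w_2}=-s_rZ_u=-v^{\ell(w_2)}\mathbf z^{\lambda+\rho}$. $\square$

## 6. The parahoric lattice model

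Let $\mathbf J$ be a set of simple reflections. In type D, the diagram automorphism lets us exclude the case that $\mathbf J$ contains $s_r'$ but not $s_{r-1}$. Then the orbits of $W_{\mathbf J}$ on $\{1,\dots,2r\}$ are intervals, and $W_{\mathbf J}$ consists of the elements of $W$ preserving each orbit. The new palette is the ordered set of orbits. If its size is odd, it has a middle color $o=\bar o$.

In type D we add a vertical line, the *wall*, through the U-turns. Its spins are $1$ and $\varepsilon$, and the factor $\varepsilon$ in (4.2) exchanges them. In types B and C we keep $\varepsilon=1$.

We reach the new palette by merging adjacent colors, as in [BBBG, §8]. For $c'=c+1$, let $\Pi$ identify the horizontal spins $c$ and $c'$. On two adjacent monochrome columns of colors $c',c$, let it act by
$$00\mapsto0,\qquad 10\mapsto1,\qquad 01\mapsto1,\qquad 11\mapsto0\text{ (the zero vector)}.$$

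**Lemma 6.1.** *The map $\Pi$ intertwines the $\Gamma$ and $\Delta$ vertices of these two columns with those of the merged column. It also intertwines the vertices of all other columns, and $R_d$ for $d\ne c$, with their merged versions.*

*Proof.* The last sentence is immediate from the weights. For $\Gamma$ on the two columns, inputs involving at most one of the colors $c,c'$ are also immediate. An input with a colored horizontal spin and top $11$ has bottom $11$, so it is killed. The remaining inputs are
$$\begin{aligned}
(+;11)&\mapsto v(c';01)-v(c;10)+v^2(+;11),\\
(c';01)&\mapsto vz(c';01)+(1-v)z(c;10)-v(1-v)z(+;11),\\
(c;10)&\mapsto z(c;10)+(1-v)z(+;11).
\end{aligned}$$
Under $\Pi$ these outputs become $0$, $z(c;1)$ and $z(c;1)$, as required. The statement for $\Delta$ follows from (4.1). $\square$

If $c$ and $c'$ lie in the same half of the palette, we merge $\bar c$ and $\bar c'$ at the same time. This is compatible with the half column. It is also compatible with (4.2), whose weights depend only on the half in which a color lies. The result is the model of Section 4 for a smaller even palette.

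It remains to merge the two middle colors $\bar c<c$ into $o$. In the half-integral case $\beta=t-1$, so for both colors the weights (4.2) sum to
$$k(o\to o)=\varepsilon+p.$$

In the integral case, the last monochrome column has color $c$ and has no partner. We absorb it into the U-turn and the wall, and let $\Pi$ impose the further relation
$$(1+\varepsilon)\,(\,\cdot\,;1)=0.$$
In types B and C this kills the occupied state, leaving an ordinary U-turn. In type D the wall acquires a third spin, the occupied one, on which $\varepsilon=-1$.

**Lemma 6.2.** *In the integral case, the composite $\Delta\,k\,\Gamma$ on the last column descends through $\Pi$. In both cases, the merged U-turn satisfies the reflection equation.*

*Proof.* Using (4.3), and writing $o$ for an outgoing $c$ or $\bar c$, the composite is
$$\begin{aligned}
(+;0)&\mapsto k_+(+;0),\\
(+;1)&\mapsto(\varepsilon-1)t\,(o;0)+\big((1-v)p+v^2k_+\big)(+;1),\\
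(c;0)&\mapsto z\big(zk_++(\varepsilon-1)t\big)(o;0)-(1-v)t\,(+;1),\\
(\bar c;0)&\mapsto z\big(zk_++\varepsilon-1\big)(o;0)+(1-v)\varepsilon\,(+;1),\\
(c;1)&\mapsto z(zp+\varepsilon tv)\,(o;1),\\
(\bar c;1)&\mapsto\big(v(p-\beta)+\varepsilon z\big)(o;1).
\end{aligned}$$
For any other color $d$, it sends $(d;i)$ to $\sum_bk(d\to b)\,v^{i([d>c]+[b<c])}(b;i)$.

If $\varepsilon=1$, occupied inputs give only occupied outputs, and $(c;0)$ and $(\bar c;0)$ both give $z^2k_+(o;0)$ modulo occupied states.

In type D we have $t=1$ and $\beta=0$. The relation is preserved because $(1+\varepsilon)(\varepsilon-1)=0$. The outputs of $(c;i)$ and $(\bar c;i)$ differ by $(v-1)(1+\varepsilon)(+;1)$ for $i=0$, and by $(v-1)z(1+\varepsilon)(o;1)$ for $i=1$. Both differences are killed. So the composite descends, and the displayed formulas define the merged U-turn.

Finally, $\Pi$ is surjective and respects the number of paths. By Lemma 6.1 it intertwines the relevant R-matrix, which is $R_0$ in the half-integral case and $R_c$ in the integral case. So the reflection equation descends from Proposition 4.2, respectively from Corollary 4.3 for the last column. $\square$

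The merged model is solvable, by Lemmas 4.1 and 6.2 and Proposition 4.2. Give it the images under $\Pi$ of the boundary spins of the Iwahori system for $(\mu,u)$ and $w_1$. In type D, start the wall with $\varepsilon^0$, and end it with the empty spin $\varepsilon^{r+\operatorname{neg}(u)}$. Let $Z^{\mathbf J}_{w_1}(\mu,u)$ be its partition function divided by $(z_1\cdots z_r)^{\mu_0}$. If $\Pi$ kills the top boundary, this is $0$ by definition.

**Theorem 6.3.** *With $(\mu,u)$ and $\operatorname{sgn}$ as in Theorem 5.4,*
$$Z^{\mathbf J}_{w_1}(\mu,u)=\operatorname{sgn}\cdot\,\mathbf z^\rho\psi^{\mathbf J}_{w_1}(\mathbf z;\varpi^{-\lambda}w_2).$$

*Proof.* We have shown that $\Pi$ intertwines the double rows. Therefore $Z^{\mathbf J}_{w_1}$ is the sum of the unmerged partition functions over all lifts of the exit colors. A lift contributes only if it uses each pair $\{a,\bar a\}$ once. It then belongs to some $w=w_1y$, where $y\in\widetilde W$ preserves each orbit. In types B and C this means $y\in W_{\mathbf J}$.

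In type D, consider the number of paths whose color exceeds $r$. It is $\operatorname{neg}(u)$ at the top and $r-\operatorname{neg}(w)$ at the exits, and each reversal changes it by one. So the wall spins select exactly the $w$ with $\operatorname{neg}(w)$ even, and again $y\in W_{\mathbf J}$. Now apply Theorem 5.4. $\square$

This proves Theorem A; the values that vanish by Proposition 3.1 are given by any boundary conditions without states.

If $\mathbf J$ contains all simple reflections, only one color remains. By the Casselman-Shalika formula, Theorem 6.3 is then a Tokuyama formula: a six-vertex model evaluates $\mathbf z^\rho\prod_{\alpha>0}(1-v\mathbf z^{-\alpha})\chi_\lambda(\mathbf z)$ for every irreducible character of type B, C or D, including the spin characters.

## 7. Whittaker functions of arbitrary level

In this section $G$ is any split reductive group. Fix an even integer $m\ge2$, so that $m\rho$ is a weight. Let $K(m)$ be the principal congruence subgroup, and put $\mathfrak o_m=\mathfrak o/\mathfrak p^m$. For $C=K(m)gK(m)$, let $\mathcal H_C=\mathcal H_g$ act on $K(m)$-fixed vectors by applying $g$ and then averaging over $K(m)$.

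Let $\Omega$ be a Whittaker functional on a smooth representation $\pi$, and put $W_f(g)=\Omega(\pi(g)f)$. Then $\Omega_m=\Omega\circ\pi(\varpi^{m\rho})$ is a Whittaker functional for a character $\psi_m$ of conductor $\mathfrak p^m$ on each simple root subgroup. Since $G=N_-TK$, it suffices to compute $W_f(\varpi^{-\lambda}k)$ for $k\in K$. The next two lemmas adapt arguments of Casselman and Shalika [CS] and Rodier [R].

**Lemma 7.1.** *Let $f$ be $K(m)$-fixed. Then $W_f(\varpi^{-\lambda}k)=0$ unless $\lambda+m\rho$ is dominant. If $\lambda+m\rho=\omega_1+\dots+\omega_j$ with each $\omega_i$ dominant, then*
$$W_f(\varpi^{-\lambda}k)=\Omega_m\big(\mathcal H_{\varpi^{-\omega_1}}\cdots\mathcal H_{\varpi^{-\omega_j}}\mathcal H_kf\big).$$

*Proof.* The vector $\pi(k)f=\mathcal H_kf$ is again $K(m)$-fixed, so we may take $k=1$. For $a\in\mathfrak p^m$ and $\alpha$ simple, right invariance under $x_{-\alpha}(a)$ multiplies the value by $\psi(x_{-\alpha}(\varpi^{\langle\lambda,\alpha^\vee\rangle}a))$. This gives the vanishing.

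For dominant $\omega$, the vector $\pi(\varpi^{-\omega})f$ is fixed by $B\cap K(m)$. By the Iwahori factorization, $\mathcal H_{\varpi^{-\omega}}f$ is its average over $N_-\cap K(m)$. For dominant $\nu$, the functional $\Omega_m\circ\pi(\varpi^{-\nu})$ is invariant under this group. Hence
$$\Omega_m(\pi(\varpi^{-\nu})\mathcal H_{\varpi^{-\omega}}f)=\Omega_m(\pi(\varpi^{-\nu-\omega})f),$$
and the formula follows by induction. $\square$

Let $P=MU$ be a standard parabolic subgroup, with opposite radical $\bar U$, and let $\eta$ be an admissible representation of $M$. Rodier's theorem ([R]; see also [CS, §1]) gives a bijection between the $\psi_m$-Whittaker functionals $\Omega_m$ on $\operatorname{Ind}_P^G\eta$ and the $\psi_m$-Whittaker functionals $\Omega_\eta$ on $\eta$. It is characterized by
$$\Omega_m(f)=\int_{\bar U}\psi_m(u)^{-1}\Omega_\eta(f(u))\,du\qquad\text{for }f\text{ supported in }P\bar U.\tag{7.1}$$
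For irreducible $\eta$ these spaces have dimension at most one. We give $\bar U\cap K(m)$ volume $1$. We write $\dot w\in K$ for the Tits representatives of $W$, which multiply when lengths add.

**Lemma 7.2.** *For every $K(m)$-fixed $f\in\operatorname{Ind}_P^G\eta$,*
$$\Omega_m(f)=\sum_{u\in\bar U(\mathfrak o_m)}\psi_m(u)^{-1}\Omega_\eta(f(u)).$$

*Proof.* Both sides are $\psi_m$-equivariant under $N_-(\mathfrak o)$. By averaging, we may assume that $N_-\cap K(m-1)$ acts on $f$ by $\psi_m$. By (7.1), it then suffices to show that $f$ is supported in $P\bar U(\mathfrak o)$.

Any other coset in $P\backslash G$ contains an element $g=\dot wn_0k_1$, where $w\neq1$ is minimal in $W_Mw$, $n_0\in N_-(\mathfrak o)$ and $k_1\in K(1)$. Choose a simple root $\alpha$ with $w\alpha<0$. By minimality, $\dot wx_{-\alpha}(F)\dot w^{-1}\subset U$. Choose $a\in\mathfrak p^{m-1}$ such that $n=n_0^{-1}x_{-\alpha}(a)n_0$ has $\psi_m(n)\ne1$. Since $k_1$ commutes with $n$ modulo $K(m)$,
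$$\psi_m(n)f(g)=f(gn)=f(\dot wx_{-\alpha}(a)n_0k_1)=f(g).$$
Thus $f(g)=0$. $\square$

To make the R-matrix act on two rows only, we need compatible coset representatives. Working in $G(\mathfrak o_m)$, put
$$X_P=\bigsqcup_w\,(\bar U\cap\dot wJ\dot w^{-1})\,\dot w,$$
where $w$ runs over the minimal representatives of $W_M\backslash W$. The term $w=1$ is $\bar U(\mathfrak o_m)$.

**Lemma 7.3.** *The set $X_P$ is a set of representatives for $P\backslash G/K(m)$. If $Q\subset P$ is a standard parabolic subgroup, multiplication is a bijection $X^M_{Q\cap M}\times X_P\to X_Q$.*

*Proof.* The first claim follows from the Bruhat decomposition modulo $\mathfrak p$ and the Iwahori factorization of $\dot wJ\dot w^{-1}$.

For the second, take $u'\dot w'\in X^M_{Q\cap M}$ and $u''\dot w''\in X_P$. Then $w=w'w''$ is minimal for $Q$, and $\dot w=\dot w'\dot w''$. Since $w''$ is minimal, $M\cap\dot w''J\dot w''^{-1}=M\cap J$. So $u'$ and $\dot w'u''\dot w'^{-1}$ both lie in $\bar U_Q\cap\dot wJ\dot w^{-1}$, and the product lies in $X_Q$. The products form a set of representatives for $Q\backslash G/K(m)$, and so does $X_Q$. Hence the map is bijective. $\square$

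## 8. The lattice model of level $m$

Let $G=G_r$ belong to one of the four series in Theorem B. For $d\le n$, let $P_{n,d}\subset G_n$ be the standard parabolic subgroup with Levi $\mathrm{GL}_d\times G_{n-d}$, and put $X_{n,d}=X_{P_{n,d}}$. Write $\sigma\rtimes\eta$ for normalized induction from it, and $\times$ for induction within general linear groups. Consider
$$I=\sigma_1\rtimes\cdots\rtimes\sigma_s\rtimes\tau,$$
where the $\sigma_i$ are irreducible generic representations of $\mathrm{GL}_{d_i}$ and $\tau$ is one of $G_{r_0}$. The case $r_0=0$ is allowed, so this includes all principal series.

Every irreducible generic $\pi$ is a quotient of such an $I$ with supercuspidal factors, after applying the outer automorphism of $\mathrm{SO}_{2r}$ if necessary. The unique Whittaker functional of $I$ then factors through $\pi$, so $I$ and $\pi$ have the same Whittaker functions. Any other generic character is conjugate to $\psi$ under the adjoint torus. Thus it suffices to prove Theorem B for $I$ and $\psi$.

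Choose an even $m$ with $K(m)\subset L$, and a finite generating set of the monoid of dominant weights. Let $\mathcal C_n$ be the finite set of $K(m)$-double cosets of those $g\in G_n$ for which $g$ and $g^{-1}$ have entries in $\mathfrak p^{-b}$. Here $b\ge0$ is fixed so large that $\mathcal C_r$ covers $L$ and the elements $\varpi^{-\omega}$ for all the generators $\omega$.

For an admissible representation $\sigma$ of $\mathrm{GL}_d$, put $V_n(\sigma)=\mathbb C[X_{n,d}]\otimes\sigma^{K(m)}$. Evaluation on $X_{n,d}$ identifies $(\sigma\rtimes\eta)^{K(m)}$ with $V_n(\sigma)\otimes\eta^{K(m)}$.

Given $x\in X_{n,d}$ and $C=K(m)gK(m)\in\mathcal C_n$, choose $k\in K(m)$ uniformly at random and write
$$xkg\in U\,(h',h)\,y\,K(m),\qquad h'\in\mathrm{GL}_d,\quad h\in G_{n-d},\quad y\in X_{n,d}.$$
Let $\mathbb P(x,C;y,D',D)$ be the probability of obtaining $y$ with $h'$ and $h$ in the double cosets $D'$ and $D$. Necessarily $D\in\mathcal C_{n-d}$, because $h$ is a diagonal block of an element of $KgK$. Define an operator $\mathcal L_\sigma(C,D)$ on $V_n(\sigma)$ by its blocks
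$$\mathcal L_\sigma(C,D)_{xy}=\sum_{D'}\mathbb P(x,C;y,D',D)\,\delta_{P_{n,d}}^{1/2}(D'\times D)\,\sigma(\mathcal H_{D'}).\tag{8.1}$$

The cosets of $h'$ and $h$ modulo $K(m)$ are well defined. Their joint distribution with $y$ is invariant under left translation by $K(m)\cap M$, since $x$ normalizes $K(m)$. As $(\mathcal H_Cf)(x)$ is the average of $f(xkg)$, it follows that for every smooth $\eta$,
$$\mathcal H_C=\sum_D\mathcal L_\sigma(C,D)\otimes\eta(\mathcal H_D)\qquad\text{on }(\sigma\rtimes\eta)^{K(m)}.\tag{8.2}$$
Also define a functional on $V_n(\sigma)$ by
$$\omega_\sigma(f)=\sum_{u\in\bar U(\mathfrak o_m)}\psi_m(u)^{-1}\Omega_\sigma(f(u)).$$

The model has rows labeled $\sigma_1,\dots,\sigma_s,\tau$ from top to bottom. The vertical spins are the elements of the sets $\mathcal C_n$, symbols $*_n$ for $n\le r$, and one symbol $L$. In a row labeled $\sigma$, the horizontal spins are $+$ and the vectors of fixed bases of the $V_n(\sigma)$, for $d\le n\le r$. The nonzero weights are as follows.

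- For top spin $C\in\mathcal C_n$ and bottom spin $D$, they are the matrix entries of $\mathcal L_\sigma(C,D)$. The left spin indexes the row of the matrix.
- For top spin $*_n$, bottom spin $*_{n-d}$ and left spin $+$, they are the entries of $\omega_\sigma$.
- For top spin $L$, they are the averages, over $g\in L$, of the weights with top spin $K(m)gK(m)$.

The last row has no bottom edges. It uses $\tau(\mathcal H_C)$ and $\Omega_\tau$ on $\tau^{K(m)}$ in the same way, and it is vacuous if $r_0=0$. Twisting $\sigma_i$ by $z_i^{\operatorname{val}\circ\det}$ makes the weights of row $i$ Laurent polynomials in a spectral parameter $z_i$.

We use the following standard facts [Sh, W]. The intertwining operators $A:\sigma_1\times\sigma_2\to\sigma_2\times\sigma_1$ are rational in $z_1/z_2$ and generically invertible, and they satisfy the braid relation on triple products. By uniqueness of Whittaker functionals, $\Omega_{\sigma_2\times\sigma_1}\circ A=c\,\Omega_{\sigma_1\times\sigma_2}$ for a scalar $c$, the inverse of Shahidi's local coefficient.

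Applying Lemma 7.3 twice to the parabolic subgroup with Levi $\mathrm{GL}_{d_1}\times\mathrm{GL}_{d_2}\times G_{n-d_1-d_2}$ gives
$$V_n(\sigma_1)\otimes V_{n-d_1}(\sigma_2)=V_n(\sigma_1\times\sigma_2).\tag{8.3}$$
Define the R-matrix to be $1\otimes A$ on these spaces and $c$ on $(+,+)$. It is zero on the other pairs of spins, which never occur in a state.

**Proposition 8.1.** *This R-matrix satisfies the Yang-Baxter equation with every pair of vertices labeled $\sigma_1,\sigma_2$, for all boundary spins. It also satisfies the Yang-Baxter equation for three R-vertices.*

*Proof.* Apply (8.2) to both sides of $\sigma_1\rtimes(\sigma_2\rtimes\eta)=(\sigma_1\times\sigma_2)\rtimes\eta$. By Lemma 7.3, this isomorphism is (8.3) tensored with the identity of $\eta^{K(m)}$. Take for $\eta$ the regular representation on compactly supported smooth functions, on which the $\mathcal H_D$ are linearly independent. We obtain the fusion rule
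$$\sum_D\mathcal L_{\sigma_1}(C,D)\otimes\mathcal L_{\sigma_2}(D,D'')=\mathcal L_{\sigma_1\times\sigma_2}(C,D'').$$
Since $A$ intertwines Hecke operators, (8.1) gives
$$(1\otimes A)\,\mathcal L_{\sigma_1\times\sigma_2}(C,D'')=\mathcal L_{\sigma_2\times\sigma_1}(C,D'')\,(1\otimes A).$$
This is the Yang-Baxter equation with top spin $C$ and bottom spin $D''$. The case of top spin $L$ follows by linearity.

For top spin $*_n$, Lemma 7.2 for $\mathrm{GL}_{d_1+d_2}$ shows that $\omega_{\sigma_1}\otimes\omega_{\sigma_2}=\omega_{\sigma_1\times\sigma_2}$. The equation is then $\omega_{\sigma_2\times\sigma_1}\circ(1\otimes A)=c\,\omega_{\sigma_1\times\sigma_2}$, which holds by the definition of $c$. For all other boundary spins both sides vanish.

Finally, three rows fuse to $V_n(\sigma_1\times\sigma_2\times\sigma_3)$, where the equation for three R-vertices is the braid relation for $A$. On $(+,+,+)$ it is trivial. $\square$

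Iterating (8.3) identifies $I^{K(m)}$ with the tensor product of the horizontal spaces of the rows. So a choice $\mathbf y$ of right boundary spins is a basis vector $\Phi_{\mathbf y}$ of $I^{K(m)}$. Let $W_{\mathbf y}$ be the Whittaker function of the average of $\Phi_{\mathbf y}$ over $L$. We normalize $\Omega$ by (7.1), using the product of the $\Omega_{\sigma_i}$ and $\Omega_\tau$.

**Theorem 8.2.** *Let $k\in K$, and write $\lambda+m\rho=\omega_1+\dots+\omega_j$ as a sum of the chosen generators. Then $W_{\mathbf y}(\varpi^{-\lambda}k)$ is the partition function with left boundary spins $+$, right boundary spins $\mathbf y$, and top boundary spins given by*
$$*_r,\quad\varpi^{-\omega_1},\quad\dots,\quad\varpi^{-\omega_j},\quad k,\quad L.$$

*Proof.* By repeated use of (8.2), a column with top spin $C$ is the operator $\mathcal H_C$ on $I^{K(m)}$. The last column is therefore the average over $L$. The first column is the tensor product of the $\omega_{\sigma_i}$ and $\Omega_\tau$, which is $\Omega_m$ by Lemmas 7.2 and 7.3. Now apply Lemma 7.1. $\square$

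If $\lambda+m\rho$ is not dominant, the value is zero. The $W_{\mathbf y}$ span the $L$-fixed Whittaker functions, so a subset of them is a basis. Together with Proposition 8.1, this proves Theorem B.

**Remark 8.3.** For a principal series, $W_{\mathbf y}$ comes from a vector supported on one double coset in $B\backslash G/L$. In particular, for $L=K_{\mathbf J}$ and unramified data we recover the standard basis up to scalars. For $\mathrm{GL}_r$ the horizontal spins are points of $\mathbb P^{n-1}(\mathfrak o_m)$, whose $n$ Schubert cells modulo $\mathfrak p$ play the role of colors. A vertex applies $g^{-1}$ to a random lift of such a point, and evaluates the inducing character on the factor needed to normalize the result.

Lemmas 7.1–7.3 hold for the exceptional groups too. Proposition 8.1, however, uses the Levi subgroups $\mathrm{GL}_d\times G_{n-d}$, and finding a comparable solvable model in the exceptional types remains open.
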